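\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Dismantling the 4-regular giant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\whp}{\textbf{whp}}

\begin{document}
\maketitle

\begin{abstract}
  A count of edges shows that at least $(n+1)/3$ vertices must be
  deleted from a 4-regular graph of order $n$ to destroy all of its
  cycles.  In 2002, Bau, Wormald and Zhou conjectured that the constant
  $1/3$ is the correct one for a random 4-regular graph.  We prove that
  the bound is attained exactly: with high probability, the decycling
  number equals $\lceil (n+1)/3 \rceil$.  For $n \equiv 2 \pmod 3$, we
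  also find the limiting distribution of the number of optimal sets.
  The proof describes forests by orientations, an idea which has been
  used to avoid monochromatic giant components in random graphs.
\end{abstract}

\section{Introduction}

Let $G_{n,d}$ be chosen uniformly among the $d$-regular graphs on $n$
labeled vertices, where $d \geq 3$ is fixed.  One of the earliest facts
established about this model is that it is connected
\whp\footnote{We use \whp\ (with high probability) for events whose
probability is $1-o(1)$ as $n$ grows.}, so the entire graph is one giant
component.  How many vertices must be deleted before this giant falls
apart?  Janson and Thomason \cite{JT} showed that the answer hardly
depends on the bound imposed on the remaining components, provided that
this bound tends to infinity and is $o(n)$.  Up to $o(n)$, the answer is
the \emph{decycling number} $\phi(G)$.  This is the minimum size of a
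\emph{decycling set}, that is, a set of vertices whose deletion leaves a
forest.  There is a trivial lower bound.  Deleting $k$ vertices removes
at most $dk$ edges, and a forest on $n-k$ vertices has at most $n-k-1$
edges, so every $d$-regular graph satisfies
\begin{equation}
  \label{eq:trivial}
  \phi(G) \ \geq \ \frac{(d-2)n+2}{2(d-1)}.
\end{equation}

The study of $\phi(G_{n,d})$ began with Bau, Wormald and Zhou
\cite{BWZ}.  They proved that for $d=3$, the bound \eqref{eq:trivial},
rounded up, is attained \whp.  For $d=5$, their first moment calculation
already shows that it is too small by a linear amount.  In the
intermediate case $d=4$, they obtained an upper bound of about $0.379n$
from a greedy algorithm, and conjectured that the constant $1/3$ given by
\eqref{eq:trivial} is the truth.  Related bounds for regular graphs were
later found by Hoppen and Wormald \cite{HW} and by Haxell, Pikhurko and
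Thomason \cite{HPT}.  The problem has also been much studied in
statistical physics, under the name of network dismantling \cite{BDSZ}.
In particular, Guggiola and Semerjian \cite{GS} arrived at the value
$1/3$ by the non-rigorous cavity method.

Our approach starts from the way in which Bohman, Frieze, Krivelevich,
Loh and Sudakov \cite{BFKLS} avoid monochromatic giants in edge-colored
random graphs (see also Sp\"ohel, Steger and Thomas \cite{SST}).  They
replace the global requirement on the components by a local requirement
on an orientation.  If each vertex is responsible for at most one edge,
then each component has at most one cycle, and a small number of
deletions shatters the graph.

To see the relevance of this idea, consider first the asymptotic
question, with $n$ divisible by 3.  Delcourt and Postle \cite{DP} proved
that \whp\ the edges of $G_{n,4}$ can be partitioned into copies of
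$K_{1,3}$.  Direct the edges of each copy toward its center.  The $2n/3$
centers then have out-degree 1, so deleting the other $n/3$ vertices
leaves a graph whose cycles are vertex-disjoint.  Since $G_{n,4}$ has few
short cycles, $o(n)$ further deletions produce a forest.  We have not
seen this consequence of \cite{DP} recorded, but it already gives the
constant $1/3$ for these values of $n$.

The exact question is more delicate.  Each leftover cycle costs one more
vertex, and there is no room for this in \eqref{eq:trivial}.  For
instance, when $n \equiv 2 \pmod 3$, equality requires an independent
set whose complement induces a single tree.  Our main result is that
nothing at all needs to be wasted.

\begin{theorem}
  \label{thm:main}
  The random 4-regular graph satisfies
  $\phi(G_{n,4}) = \big\lceil \frac{n+1}{3} \big\rceil$ \whp.
\end{theorem}

\noindent \textbf{Remark.}\, Equivalently, the largest induced forest has
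$\lfloor (2n-1)/3 \rfloor$ vertices \whp.  The theorem also determines
the smallest contagious set for the bootstrap percolation in which three
infected neighbors infect a vertex.  Indeed, in a 4-regular graph the
vertices that are never infected form the 2-core of the initially healthy
subgraph, so the contagious sets are precisely the decycling sets.

\vspace{3mm}

When no rounding is involved, we can say how many optimal sets there are.
For $j \geq 1$, put
\begin{equation}
  \label{eq:lambda}
  \lambda_j \ = \ \frac{3^j}{2j},
  \quad \quad
  \delta_j \ = \ \frac{(-1)^j - 2}{3^j},
\end{equation}
and let $Z_1, Z_2, \ldots$ be independent Poisson variables with means
$\lambda_1, \lambda_2, \ldots$

\begin{theorem}
  \label{thm:count}
  Let $n \equiv 2 \pmod 3$, and let $Y$ be the number of decycling sets
  of size $\frac{n+1}{3}$ in $G_{n,4}$.  Then
  $n \big(\frac{16}{27}\big)^{n/3} Y$ converges in distribution to
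  \begin{displaymath}
    3 \cdot 2^{-11/6} e^{7/4} \prod_{j \geq 3} (1+\delta_j)^{Z_j} e^{-\lambda_j \delta_j},
  \end{displaymath}
  which is almost surely positive.
\end{theorem}

Both theorems are proved by the small subgraph conditioning method of
Robinson and Wormald \cite{RW}.  This method has been applied to
orientations with restricted degrees in \cite{DP, PW}, and to spanning
trees in \cite{GKW}.  It needs the second moment up to a factor of
$1+o(1)$, so we must count graphs which contain two overlapping induced
trees.  We do this by orienting both trees.  The key point is that the
cost of forbidding all cycles, in both orientations at once, turns out to
be an explicit rational factor (Lemma \ref{lem:pairs}).

Section \ref{sec:prelim} collects the probabilistic facts that we need,
and develops the tools for counting trees through their orientations.
Sections \ref{sec:one} and \ref{sec:two} count decycling sets and pairs
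of decycling sets, respectively.  The two theorems are deduced in Section
\ref{sec:existence}, and we close with a few remarks and questions.

Logarithms are natural, and $(x)_k$ stands for $x(x-1)\cdots(x-k+1)$.
All asymptotic notation refers to $n \rightarrow \infty$, and $n$ is taken
to be large whenever this is convenient.

\section{Preliminaries}
\label{sec:prelim}

We first state the results that we use without proof.  Then we compute
the probability that a random orientation with out-degrees at most 1 has
no cycle (Lemma \ref{lem:orient}).  All of our enumeration follows from
that one calculation.

\subsection{Probabilistic tools}

We work in the pairing model.  Each of the vertices $1, \ldots, n$ is a
set of 4 \emph{points}, and a \emph{pairing} is a perfect matching of the
$4n$ points.  There are $(4n-1)!!$ pairings, and $P_n$ denotes a uniformly
random one.  We view a pairing as a 4-regular multigraph, in which loops
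and pairs of parallel edges are cycles of lengths 1 and 2.  Subgraphs are
always specified by their pairs of points.  Let $X_j$ be the number of
cycles of length $j$ in $P_n$.  The following is classical (see \cite{Bol}
or \cite{W}).

\begin{fact}
  \label{fact:pairing}
  For each fixed $k$, the vector $(X_1, \ldots, X_k)$ converges in
  distribution to $(Z_1, \ldots, Z_k)$.  Conditioned on $X_1 = X_2 = 0$,
  the graph $P_n$ is distributed as $G_{n,4}$.
\end{fact}

Next is the small subgraph conditioning theorem in the form due to Janson
\cite{J} (see also Section 9.3 of \cite{JLR}), specialized to our cycle
counts.  Here $0^0 = 1$, and $n$ may be restricted to a subsequence.

\begin{fact}
  \label{fact:ssc}
  Let $Y \geq 0$ be a function of $P_n$ with $\E{Y} > 0$.  Suppose that
  the numbers $\delta_j \geq -1$ satisfy
  $\sum_j \lambda_j \delta_j^2 < \infty$, and that the following hold.
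  \begin{description}
  \item[(i)] For all fixed $k_1, \ldots, k_h \geq 0$,
    \begin{displaymath}
      \frac{\E{Y (X_1)_{k_1} \cdots (X_h)_{k_h}}}{\E{Y}}
      \ \longrightarrow \
      \prod_{j=1}^h \big(\lambda_j (1+\delta_j)\big)^{k_j}.
    \end{displaymath}
  \item[(ii)] $\E{Y^2} / \E{Y}^2 \rightarrow
    \exp\big\{\sum_j \lambda_j \delta_j^2\big\}$.
  \end{description}
  Then $Y/\E{Y}$ converges in distribution to
  $W = \prod_{j \geq 1} (1+\delta_j)^{Z_j} e^{-\lambda_j \delta_j}$,
  jointly with the convergence in Fact \ref{fact:pairing}.  Furthermore,
  $W$ is almost surely positive on the event that $Z_j = 0$ for every $j$
  with $\delta_j = -1$.
\end{fact}

Lastly, we need Hoeffding's inequality (see \cite{JLR}), and the local
limit estimate that comes from Stirling's formula.

\begin{fact}
  \label{fact:local}
  Let $Z$ be binomial with $O(n)$ trials, or hypergeometric with
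  population $O(n)$.  Suppose that it has mean $\mu$ and variance
  $\sigma^2 = \Omega(n)$.  Then
  $\pr{|Z - \mu| \geq x} \leq 2e^{-\Omega(x^2/n)}$.  Also, uniformly over
  integers $k$ with $|k - \mu| = O(n^{0.6})$,
  \begin{displaymath}
    \pr{Z = k} \ = \ \frac{1+o(1)}{\sqrt{2\pi\sigma^2}}
    \exp\left\{-\frac{(k-\mu)^2}{2\sigma^2}\right\}.
  \end{displaymath}
\end{fact}

\subsection{Orientations and trees}

By a \emph{piece} we mean a set of points which is treated as a single
vertex.  Typically it consists of the unused points of a subtree that has
already been built.  Different pieces are disjoint, so any set of pairs
of their points defines a multigraph on the pieces.  If this multigraph
is a tree, we may direct its edges toward a chosen root.  Every other
piece then has one point, its \emph{exit}, which carries its outgoing
edge.  We call all remaining points \emph{entries}.

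Conversely, suppose that we choose the exits first and match them to
entries arbitrarily.  As in \cite{BFKLS}, the only possible defect is that
some components are unicyclic.  The next lemma says how often there are
none.

\begin{lemma}
  \label{lem:orient}
  Consider a root piece with $\rho$ entries and no exit, together with
  $q \geq 0$ pieces that have one exit each.  Let $L \geq \max\{q,1\}$ be
  the total number of entries.  Among the $(L)_q$ ways to match the exits
  to distinct entries, exactly a $\frac{\rho}{L}$-fraction produce a tree
  on the pieces.
\end{lemma}

\noindent \textbf{Proof.}\, This is clear for $q \leq 1$, so we use
induction on $q$.  Choose the matching at random, and expose the partner
of the exit of one piece.  Suppose that this piece has $\ell$ entries.
If the partner is one of them, there is a loop.  Otherwise, merge the two
pieces involved, which leaves $q-1$ exits and $L-1$ entries.  The root now
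has $\rho + \ell - 1$ entries if it took part in the merger, and $\rho$
entries if it did not.  Hence the probability of a tree is
\begin{displaymath}
  \frac{\rho}{L} \cdot \frac{\rho + \ell - 1}{L-1}
  + \frac{L - \rho - \ell}{L} \cdot \frac{\rho}{L-1}
  \ = \ \frac{\rho}{L}.
\end{displaymath}
\hfill $\Box$

\vspace{3mm}

From this we recover two formulas which are equivalent to the classical
counts of trees with given degrees (see \cite{Moon}).

\begin{corollary}
  \label{cor:trees}
  The following hold.
  \begin{description}
  \item[(i)] Take $q \geq 2$ pieces of sizes $c_1, \ldots, c_q$, with sum
    $c \geq 2q-2$.  The number of sets of $q-1$ disjoint pairs that join
    them into a tree is
    $c_1 \cdots c_q \, \frac{(c-q)!}{(c-2q+2)!}$.
  \item[(ii)] Take two nonempty families of pieces, of sizes
    $c_1, \ldots, c_m$ and $c_1', \ldots, c_b'$, where each family has
    $m+b-1$ points in total.  The number of perfect matchings between the
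    points of the two families that form a tree is
    $(m-1)! \, (b-1)! \, c_1 \cdots c_m \, c_1' \cdots c_b'$.
  \end{description}
\end{corollary}

\noindent \textbf{Proof.}\, In both parts, let the piece of size $c_1$ be
the root.  For (i), there are $c_2 \cdots c_q$ choices for the $q-1$
exits, and Lemma \ref{lem:orient} applies with $\rho = c_1$ and
$L = c-q+1$.

For (ii), first suppose that $m = 1$, so $c_1 = b$.  The count is $b!$ if
every $c_j'$ equals 1, and zero otherwise, which agrees with the formula.
Now let $m \geq 2$, and choose the exits in
$c_2 \cdots c_m \, c_1' \cdots c_b'$ ways.  The first family is left with
$b$ entries, and the second with $m-1$.  Match the $b$ exits of the
second family to the entries of the first in one of $b!$ ways, and merge
along these edges.  Each piece of the second family joins the root in a
$\frac{c_1}{b}$-fraction of these matchings, so on average the root ends
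up with $\rho = (m-1)\frac{c_1}{b}$ entries.  By Lemma \ref{lem:orient}
with $L = q = m-1$, the average number of ways to finish the tree is
$\frac{c_1}{b}(m-1)!$.  Multiplying these factors gives the result.
\hfill $\Box$

\vspace{3mm}

We also have to count forests that are oriented in two ways at once.
Call a forest \emph{marked} if in each component, an ordered pair of
distinct unused points has been chosen.  The \emph{spine} of a component
is the path from the vertex containing its first mark to the vertex
containing its second mark, and it may be a single vertex.  If we orient
the component toward either mark, the spine consists of precisely those
vertices whose exits differ in the two orientations.

\begin{lemma}
  \label{lem:marked}
  Let $1 \leq m \leq i \leq a$.  On a given set of $a$ vertices with 4
  points each, the number of marked spanning forests with $m$ components
  and $i$ spine vertices in total is
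  \begin{displaymath}
    \Lambda(a,m,i) \ = \
    \binom{a}{i} \cdot \frac{i!}{m!} \binom{i-1}{m-1} \cdot 12^i \cdot 4^{a-i}
    \cdot \frac{2i}{3a-i} \cdot \frac{(3a-i)!}{(2a)!}.
  \end{displaymath}
\end{lemma}

\noindent \textbf{Proof.}\, Choose the $i$ spine vertices, and arrange
them into an unordered collection of $m$ nonempty sequences.  The
arrangement can be made in $\frac{i!}{m!}\binom{i-1}{m-1}$ ways.  At each
spine vertex, choose one point facing backward and another facing
forward, in 12 ways.  This determines the edges of the spines and the
marks.  Now treat the other $2i$ points on the spines as one root piece,
and choose an exit for each of the other $a-i$ vertices.  The rest of the
forest is counted by Lemma \ref{lem:orient}, with $\rho = 2i$, $q = a-i$,
and $L = 3a-i$.  \hfill $\Box$

\section{Counting decycling sets}
\label{sec:one}

In this section and the next, we assume that $n \equiv 2 \pmod 3$, and
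write
\begin{displaymath}
  n \ = \ 3s-1, \quad \quad t \ = \ n-s \ = \ 2s-1,
  \quad \quad \text{so that} \quad 3t \ = \ 2n-1.
\end{displaymath}
Call a set $I$ of $s$ vertices \emph{perfect} if it is a decycling set of
$P_n$, and let $Y$ be the number of perfect sets.  If $I$ spans $e$ edges,
then its complement has $t$ vertices and spans $2n - 4s + e = t-1+e$
edges.  Thus $I$ is perfect if and only if it spans no edges (in
particular, no loops) and its complement induces a tree.

\subsection{First moment}

The following count allows some edges to be prescribed, because we will
need this for short cycles.

\begin{lemma}
  \label{lem:one}
  Let $I$ be a set of $s$ vertices, and let $F$ be a set of $f$ disjoint
  pairs of points, none of them inside $I$.  Suppose that the pairs of
  $F$ which avoid $I$ form a forest on the complement of $I$, with
  $q \geq 2$ components (including isolated vertices).  Let
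  $c_1, \ldots, c_q$ be the numbers of points in these components that are
  not covered by $F$.  Then exactly $c_1 \cdots c_q \, (3t-f)!$ pairings
  contain $F$ and have $I$ as a perfect set.
\end{lemma}

\noindent \textbf{Proof.}\, Suppose that $f_1$ pairs of $F$ avoid $I$,
and the other $f_2$ meet it.  Then $q = t - f_1$, and the sum of the
$c_j$ is $c = 4t - 2f_1 - f_2$.  Therefore $c - q = 3t - f$ and
$c - 2q + 2 = 4s - f_2$.  Complete the tree by Corollary
\ref{cor:trees}(i).  This leaves $4s - f_2$ points outside $I$, and they
can be matched to the uncovered points of $I$ in $(4s - f_2)!$ ways.
\hfill $\Box$

\vspace{3mm}

Taking $F = \emptyset$, and using
$(4n-1)!!/(2n-1)! = 2n \binom{4n}{2n} 4^{-n}$, we obtain
\begin{equation}
  \label{eq:EY}
  \E{Y} \ = \ \binom{n}{s} \frac{4^t (3t)!}{(4n-1)!!}
  \ = \ \binom{n}{s} 4^{-s} \cdot \frac{16^n}{2n \binom{4n}{2n}}.
\end{equation}
By Stirling's formula, $\binom{4n}{2n} = (1+o(1))16^n/\sqrt{2\pi n}$ and
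\begin{equation}
  \label{eq:stirling}
  \binom{n}{s} 4^{-s} \ = \ (1+o(1)) \frac{3 \cdot 2^{-5/6}}{\sqrt{2\pi n}}
  \left(\frac{27}{16}\right)^{n/3}.
\end{equation}
Hence the expected number of perfect sets is exponentially large:
\begin{equation}
  \label{eq:EYasym}
  \E{Y} \ = \ (1+o(1)) \frac{3 \cdot 2^{-11/6}}{n} \left(\frac{27}{16}\right)^{n/3}.
\end{equation}

\subsection{Short cycles}

Next, we determine how the presence of a perfect set affects the numbers
of short cycles.

\begin{lemma}
  \label{lem:cycles}
  Condition (i) of Fact \ref{fact:ssc} holds for $Y$, with the numbers
  $\delta_j$ defined in \eqref{eq:lambda}.
\end{lemma}

\noindent \textbf{Proof.}\, Fix a set $I$ of $s$ vertices.  By symmetry,
the ratio in condition (i) is the expected number of sequences of distinct
cycles, with $k_j$ of them of length $j$, conditioned on $I$ being
perfect.  Let $F$ be a set of $f = O(1)$ pairs.  If it satisfies the
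hypotheses of Lemma \ref{lem:one}, its conditional probability of
appearing is
\begin{equation}
  \label{eq:F}
  \frac{c_1 \cdots c_q}{4^t} \cdot \frac{(3t-f)!}{(3t)!}
  \ = \ (1+o(1)) \frac{c_1 \cdots c_q}{4^t} (2n)^{-f},
\end{equation}
and otherwise that probability is zero.  A component with $v$ vertices
has at most $4v \leq 4^v$ points, so \eqref{eq:F} is $O(n^{-f})$.  If the
cycles in a sequence are not vertex-disjoint, then their union has more
edges than vertices.  Such sequences therefore contribute $O(n^{-1})$ in
total.

Now consider a single cycle of length $j$, together with one of the $2j$
choices of a starting vertex and a direction.  Its \emph{pattern} records
which positions lie in $I$.  The cycle must meet $I$, and cannot have an
edge inside $I$.  So the pattern splits cyclically into $p \geq 1$
\emph{blocks}, each consisting of a vertex of $I$ followed by a nonempty
path outside $I$.  Let these paths have $\ell_1, \ldots, \ell_p$ vertices,
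and let $v$ be their sum, so that $j = p+v$.  At each position we choose a
vertex and an ordered pair of its points, which gives
\begin{displaymath}
  (1+o(1)) (12s)^p (12t)^v \ = \ (1+o(1)) (4n)^p (8n)^v
\end{displaymath}
choices.  A path with $\ell$ vertices retains $2\ell$ uncovered points,
so by \eqref{eq:F}, each choice appears with probability
$(1+o(1)) 4^{-v} (2\ell_1) \cdots (2\ell_p) (2n)^{-p-v}$.  The product of
these two expressions tends to $(4\ell_1) \cdots (4\ell_p)$, which we call
the weight of the pattern.

For several disjoint cycles, both expressions factor asymptotically over
the cycles.  Hence the limit in condition (i) is
$\prod_j \big(\frac{w_j}{2j}\big)^{k_j}$, where $w_j$ is the total weight
of the patterns of length $j$.  The generating function for one block is
\begin{displaymath}
  g(z) \ = \ \sum_{\ell \geq 1} 4\ell z^{\ell+1} \ = \ \frac{4z^2}{(1-z)^2},
  \quad \quad \text{so} \quad
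  1 - g(z) \ = \ \frac{(1-3z)(1+z)}{(1-z)^2}.
\end{displaymath}
To specify a pattern, we choose the block containing the starting vertex,
the position of that vertex in it, and the sequence of other blocks.
Therefore,
\begin{displaymath}
  \sum_j w_j z^j \ = \ \frac{z g'(z)}{1 - g(z)}
  \ = \ \frac{3z}{1-3z} - \frac{z}{1+z} - \frac{2z}{1-z}.
\end{displaymath}
This gives $w_j = 3^j + (-1)^j - 2$, and so
$\frac{w_j}{2j} = \lambda_j(1+\delta_j)$.  \hfill $\Box$

\vspace{3mm}

Note that $\delta_1 = -1$, which reflects the fact that a loop rules out
every perfect set, while $\delta_j > -1$ for all $j \geq 2$.  Also,
\begin{equation}
  \label{eq:target}
  \sum_{j \geq 1} \lambda_j \delta_j^2
  \ = \ \sum_{j \geq 1} \frac{5 - 4(-1)^j}{2j \cdot 3^j}
  \ = \ \frac{5}{2} \log \frac{3}{2} + 2 \log \frac{4}{3}
  \ = \ \log \big(2\sqrt{6}\big).
\end{equation}

\section{Counting pairs of decycling sets}
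\label{sec:two}

In view of \eqref{eq:target}, our goal is now to show that
$\E{Y^2}/\E{Y}^2$ tends to $2\sqrt{6}$.  We first write this ratio as an
explicit double sum, and then estimate the sum.

\subsection{Exact count}

Orient the tree that complements a perfect set toward a root, and direct
all other edges away from the perfect set.  Every vertex except the root
then has out-degree 1 or 4.  Two perfect sets give two such orientations.
The following formula should be read as a count of these pairs.  Up to
the effect of the roots, the orientations disagree on $3b+i$ edges and
agree on $3a-i$ edges, and the final fraction accounts for the absence of
cycles.

\begin{lemma}
  \label{lem:pairs}
  Let $I$ and $I'$ be sets of $s \geq 2$ vertices with
  $|I \setminus I'| = b \geq 1$, and let $a = t-b$.  The number of
  pairings in which both are perfect is
  \begin{displaymath}
    \sum_{i=1}^a 4^{t+b} \, 3^i \binom{a}{i} (3b+i)! \, (3a-i)! \cdot
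    \frac{2i}{(3a-i)(3b+1)}.
  \end{displaymath}
\end{lemma}

\noindent \textbf{Proof.}\, Let $B = I' \setminus I$,
$B' = I \setminus I'$, and $D = I \cap I'$.  Let $A$ be the set of all
other vertices, so $|A| = a \geq s-1 \geq 1$.  Both sets are perfect
precisely when $B \cup D$ and $B' \cup D$ span no edges, and $A \cup B$
and $A \cup B'$ induce trees.

In that case, $A$ induces a forest.  Suppose that it has $m$ components,
so that it leaves $2a+2m$ points unused.  Contracting these components
turns $A \cup B$ into a bipartite tree.  Hence exactly $m+b-1$ edges join
$A$ to $B$, and the same number join $A$ to $B'$.  All $4s-4b$ points of
$D$ are matched into $A$, and the remaining $3b+1-m$ points of $B$ are
matched into $B'$.  These numbers are consistent, because
$2(m+b-1) + (4s-4b) = 2a+2m$.  So for a given $m \leq 3b+1$, each pairing
is produced exactly once by the following steps.

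\begin{description}
\item[Step 1.] Choose a spanning forest on $A$ with $m$ components.  Give
  the label $B$ to $m+b-1$ of its unused points, the label $B'$ to
  $m+b-1$ others, and the label $D$ to the rest.
\item[Step 2.] Select $m+b-1$ points in $B$, and $m+b-1$ points in $B'$.
\item[Step 3.] Match the points labeled $B$ to the selected points of $B$
  so that $A \cup B$ becomes a tree, and do the same for $B'$.
\item[Step 4.] Match the points labeled $D$ to the points of $D$, and the
  unselected points of $B$ to those of $B'$.
\end{description}

Step 4 can always be done in $(4s-4b)! \, (3b+1-m)!$ ways.  By Corollary
\ref{cor:trees}(ii), the number of choices in Step 3 is
$\big((m-1)!\,(b-1)!\big)^2$ times a product of piece sizes.  This product
is the number of ways to mark one point labeled $B$ and one point labeled
$B'$ in each component of the forest, and one selected point in each
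vertex of $B \cup B'$.

To sum the product over Steps 1 and 2, we choose the marks first.  In $B$
there are $4^b$ choices for the marks, and then $\binom{3b}{m-1}$ choices
for the other selected points.  The same holds in $B'$.  In $A$ we choose
a marked forest, and then label its $2a$ unmarked unused points in
$\frac{(2a)!}{(b-1)!^2 (4s-4b)!}$ ways.  Thus the marked forests with $i$
spine vertices contribute
\begin{displaymath}
  \Lambda(a,m,i) \, (2a)! \cdot 16^b \binom{3b}{m-1}^2 (m-1)!^2 \, (3b+1-m)!
  \ = \
  \Lambda(a,m,i) \, (2a)! \cdot \frac{16^b \, (3b)!^2}{(3b+1-m)!}.
\end{displaymath}
By Lemma \ref{lem:marked}, this equals
\begin{displaymath}
  4^{t+b} \, 3^i \binom{a}{i} (3a-i)! \cdot \frac{2i}{(3a-i)(3b+1)}
  \cdot i! \, (3b)! \binom{3b+1}{m} \binom{i-1}{i-m}.
\end{displaymath}
Only the last two factors depend on $m$.  By Vandermonde's identity, their
product sums over $m$ to $\binom{3b+i}{i}$.  Since
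$i!\,(3b)! \binom{3b+i}{i} = (3b+i)!$, the lemma follows.  \hfill $\Box$

\vspace{3mm}

There are $\binom{n}{s}\binom{s}{b}\binom{t}{b}$ ordered pairs $(I,I')$
with $|I \setminus I'| = b$.  Continue to write $a = t-b$, and put
\begin{displaymath}
  u \ = \ 3b+i, \quad \quad
  h(b,i) \ = \ \frac{\binom{s}{b}\binom{t}{b}}{\binom{n}{s}}
  \cdot \binom{a}{i} \frac{3^i}{4^a}.
\end{displaymath}
Observe that $h$ is a probability distribution.  Under it, $b$ is
hypergeometric, and given $b$, the variable $i$ is binomial with
parameters $a$ and $\frac{3}{4}$.  Note also that $3a - i = 2n-1-u$.
Combining Lemma \ref{lem:pairs} with \eqref{eq:EY}, and separating the
pairs with $I = I'$, we find that
\begin{equation}
  \label{eq:sum}
  \frac{\E{Y^2}}{\E{Y}^2} \ = \ \frac{1}{\E{Y}} + \sum_{b=1}^s \sum_{i=1}^{a} r(b,i),
\end{equation}
where
\begin{equation}
  \label{eq:r}
  r(b,i) \ = \ h(b,i) \cdot \frac{4ni}{(3a-i)(3b+1)}
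  \cdot \frac{\binom{4n}{2n}}{4^n \binom{2n-1}{u}}.
\end{equation}
In particular, uniformly over all terms,
\begin{equation}
  \label{eq:crude}
  r(b,i) \ \leq \ n^{O(1)} \cdot h(b,i) \cdot \frac{4^n}{\binom{2n}{u}}.
\end{equation}

\subsection{Asymptotic evaluation}

One expects two typical orientations to disagree on half of the $2n$
edges, so the sum should be concentrated near $u = n$.  Up to polynomial
factors, our terms are those which arise for claw decompositions in
\cite{DP}, where the corresponding maximization is carried out.  We give
a short direct argument, which reduces it to one polynomial identity.

\begin{lemma}
  \label{lem:tail}
  Uniformly over all terms of \eqref{eq:sum}, we have
  $r(b,i) \leq n^{O(1)} \exp\big\{-\frac{(u-n)^2}{8n}\big\}$.
\end{lemma}

\noindent \textbf{Proof.}\, The quantity
\begin{displaymath}
  \binom{n}{s} 4^t \, h(b,i) \ = \ \binom{s}{b}\binom{t}{b}\binom{a}{i} 3^i 4^b
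\end{displaymath}
is one of the summands in the coefficient of $x^s y^u$ in
$(1+x)^s (1+3y+4xy^3)^t$.  So for all $x, y > 0$, it is at most
$(1+x)^s (1+3y+4xy^3)^t x^{-s} y^{-u}$.  We choose
\begin{displaymath}
  y \ = \ \frac{u}{2n-u}, \quad \quad x \ = \ \frac{1}{y(1+y)}.
\end{displaymath}
Since $0 < u \leq t+2s \leq \frac{3n}{2}$, we have $0 < y \leq 3$.  With
this choice, $\binom{2n}{u} y^u$ is the largest term in the expansion of
$(1+y)^{2n}$, so it is at least $(1+y)^{2n}/(2n+1)$.  Furthermore,
\begin{displaymath}
  \frac{1+x}{x} \ = \ 1+y+y^2, \quad \quad
  1+3y+4xy^3 \ = \ \frac{1+4y+7y^2}{1+y}.
\end{displaymath}
Both of these lie between 1 and 19, so replacing the exponents $s$ and
$t$ by $\frac{n}{3}$ and $\frac{2n}{3}$ costs only a constant factor.
Substituting into \eqref{eq:crude} and using \eqref{eq:stirling}, we
obtain
\begin{displaymath}
  r(b,i) \ \leq \ n^{O(1)}
  \left[ \frac{16 (1+y+y^2)(1+4y+7y^2)^2}{27 (1+y)^8} \right]^{n/3}.
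\end{displaymath}
Now expanding both sides verifies that
\begin{align*}
  &27(1+y)^8 - 16(1+y+y^2)(1+4y+7y^2)^2 \\
  &\quad\quad = \ (1-y)^2 \big( 11 + 94y + 309y^2 + 532y^3 + 485y^4 + 270y^5 + 27y^6 \big).
\end{align*}
The last factor is at least $11(1+y)^6$, coefficient by coefficient.
Since $\frac{1-y}{1+y} = \frac{n-u}{n}$, the square bracket is at most
$1 - \frac{11}{27}\big(\frac{u-n}{n}\big)^2$.  The result follows because
$\frac{11}{81} > \frac{1}{8}$.  \hfill $\Box$

\vspace{3mm}

We can now evaluate the second moment.  We also record where its mass
lies, since this will be used for the other residues of $n$.

\begin{lemma}
  \label{lem:second}
  We have $\E{Y^2}/\E{Y}^2 \rightarrow 2\sqrt{6}$.  Moreover, let $Y'$ be
  the number of ordered pairs of perfect sets with
  $|I \cap I'| > \frac{n}{9} + 2n^{0.6}$.  Then
  $\E{Y'} = o\big(\E{Y}^2\big)$.
\end{lemma}

\noindent \textbf{Proof.}\, Call a term of \eqref{eq:sum} \emph{central}
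if $\big|b - \frac{2n}{9}\big| \leq n^{0.6}$ and
$\big|i - \frac{3a}{4}\big| \leq n^{0.6}$.  We first dispose of
everything else.  By \eqref{eq:EYasym}, $1/\E{Y} = o(1)$.  By Lemma
\ref{lem:tail}, the terms with $|u-n| \geq n^{0.55}$ sum to at most
$n^{O(1)} e^{-n^{0.1}/8} = o(1)$.  For each remaining non-central term,
\eqref{eq:crude} and Fact \ref{fact:local} give
$r(b,i) \leq e^{O(n^{0.1})} h(b,i)$.  Under $h$, the mean of $b$ is
$\frac{st}{n} = \frac{2n}{9} + O(1)$.  So by Fact \ref{fact:local}, the
non-central terms have total $h$-measure $e^{-\Omega(n^{0.2})}$, and
their contribution is $o(1)$ as well.  Since $|I \cap I'| = s-b$, no pair
counted by $Y'$ contributes to a central term.  This proves the second
assertion.

For the central terms, write $b = \frac{2n}{9} + \xi\sqrt{n}$ and
$i = \frac{3a}{4} + \eta\sqrt{n}$.  Then
\begin{displaymath}
  a = \frac{4n}{9} + O(n^{0.6}), \quad \quad
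  i = \frac{n}{3} + O(n^{0.6}), \quad \quad
  u - n = \left(\frac{9\xi}{4} + \eta\right)\sqrt{n} + O(1).
\end{displaymath}
We estimate the three factors of \eqref{eq:r} in turn, uniformly over the
central terms.  Under $h$, the variance of $b$ is $\frac{4n}{81} + O(1)$,
and the conditional variance of $i$ is
$\frac{3a}{16} = \frac{n}{12} + O(n^{0.6})$.  Hence Fact \ref{fact:local}
gives
\begin{displaymath}
  h(b,i) \ = \ (1+o(1)) \frac{\psi_1(\xi) \, \psi_2(\eta)}{n},
\end{displaymath}
where $\psi_1$ and $\psi_2$ are the centered normal densities with
variances $\frac{4}{81}$ and $\frac{1}{12}$.  The second factor is
$2 + o(1)$.  For the third, Fact \ref{fact:local} gives
$\binom{2n-1}{u} = (1+o(1)) \frac{4^n}{2\sqrt{\pi n}} e^{-(u-n)^2/n}$, so
\begin{displaymath}
  \frac{\binom{4n}{2n}}{4^n \binom{2n-1}{u}}
  \ = \ (1+o(1)) \sqrt{2} \, \exp\left\{\left(\frac{9\xi}{4} + \eta\right)^2\right\}.
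\end{displaymath}
The quadratic form
$\frac{81}{8}\xi^2 + 6\eta^2 - \big(\frac{9\xi}{4} + \eta\big)^2$ is
positive definite, and both $\xi$ and $\eta$ advance in steps of
$n^{-1/2}$.  Therefore, the sum of the central terms converges to
\begin{displaymath}
  2\sqrt{2} \iint e^{(9\xi/4 + \eta)^2} \psi_1(\xi) \, \psi_2(\eta) \, d\xi \, d\eta.
\end{displaymath}
The integral is $\E{e^{N^2}}$, where $N$ is a centered normal variable with
variance $\frac{81}{16} \cdot \frac{4}{81} + \frac{1}{12} = \frac{1}{3}$.
It equals $\big(1 - \frac{2}{3}\big)^{-1/2} = \sqrt{3}$, so the limit is
$2\sqrt{6}$.  \hfill $\Box$

\section{Existence of optimal decycling sets}
\label{sec:existence}

We now put the pieces together.  The case $n \equiv 2 \pmod 3$ follows
from the moment calculations, and the other two cases will be reduced to
it by adding one or two vertices.

\subsection{Perfect sets}

By Lemma \ref{lem:cycles}, equation \eqref{eq:target}, and Lemma
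\ref{lem:second}, all hypotheses of Fact \ref{fact:ssc} are satisfied.
Thus $Y/\E{Y}$ converges in distribution to $W$, jointly with the cycle
counts, and $W$ is almost surely positive on the event $Z_1 = 0$.

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:count}.}\, Condition on
$X_1 = X_2 = 0$.  By Fact \ref{fact:pairing}, this event has positive
limiting probability, and it turns $P_n$ into $G_{n,4}$.  The conditional
limit of $Y/\E{Y}$ is $W$ with $Z_1 = Z_2 = 0$.  In that product, the
first two factors give
$e^{-\lambda_1\delta_1 - \lambda_2\delta_2} = e^{3/2 + 1/4}$.  The theorem
now follows from \eqref{eq:EYasym}.  \hfill $\Box$

\vspace{3mm}

The reduction needs a little more than existence, namely a perfect set
which misses the added vertices.  We get this from the fact that two
typical perfect sets overlap no more than two random sets do.

\begin{lemma}
  \label{lem:avoid}
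  Let $n \equiv 2 \pmod 3$, and condition $P_n$ on having no loops.  Then
  \whp\ there is a perfect set which contains neither of the vertices
  $n-1$ and $n$.
\end{lemma}

\noindent \textbf{Proof.}\, The conditioning event has probability
$e^{-3/2} + o(1)$, and under it $Y/\E{Y}$ has an almost surely positive
limit.  So $Y > 0$ \whp.  By Lemma \ref{lem:second} and Markov's
inequality, it also follows that $Y'/Y^2 \rightarrow 0$ in probability.

Let $p_v$ be the fraction of perfect sets that contain the vertex $v$,
and set $p_v = 1$ if $Y = 0$.  When $Y > 0$, we have $\sum_v p_v = s$,
and $\sum_v p_v^2$ is the average of $|I \cap I'|$ over all ordered pairs
of perfect sets.  Since $\frac{s^2}{n} \geq \frac{n}{9}$, this gives
\begin{displaymath}
  \sum_v \left(p_v - \frac{s}{n}\right)^2
  \ = \ \sum_v p_v^2 - \frac{s^2}{n}
  \ \leq \ 2n^{0.6} + n \cdot \frac{Y'}{Y^2}.
\end{displaymath}
As $\frac{s}{n} \rightarrow \frac{1}{3}$, the fraction of vertices with
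$p_v \geq \frac{1}{2}$ tends to zero in probability, and hence in
expectation.  The conditional distribution is invariant under relabeling
the vertices, so $\pr{p_v \geq \frac{1}{2}} = o(1)$ for each $v$.
Therefore \whp\ $p_{n-1} + p_n < 1$, which means that some perfect set
misses both vertices.  \hfill $\Box$

\subsection{The other residues}

We enlarge a pairing on $n$ vertices by the following operation, known as
\emph{pegging} (see \cite{GW}).  Choose a random point $x_1$, and let
$x_2$ be its partner.  Choose a random point $x_3 \notin \{x_1, x_2\}$,
and let $x_4$ be its partner.  Delete the pairs $x_1x_2$ and $x_3x_4$, add
a vertex $n+1$, and match its $j$-th point to $x_j$ for each $j$.

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:main}.}\, The lower bound is
\eqref{eq:trivial}.  For the upper bound, choose
$n' \in \{n, n+1, n+2\}$ with $n' \equiv 2 \pmod 3$, and note that
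$\frac{n'+1}{3} = \big\lceil \frac{n+1}{3} \big\rceil$.  Let $P$ be the
pairing $P_n$ conditioned on being simple.  Peg it $n'-n$ times, and call
the result $P'$.  Pegging creates no loops, so $P'$ has none.

We claim that $P'$ takes each value with probability at most a constant
times the uniform probability $1/(4n'-1)!!$.  Indeed, the corresponding
statement for $P$ holds by Fact \ref{fact:pairing}.  In one pegging step
from $n$ vertices, there are $4n(4n-2)$ equally likely choices, and the
outcome determines both the choice and the previous pairing.  Meanwhile,
the total number of pairings grows by the factor $(4n+3)(4n+1)$.  So each
step increases the constant by a factor of only $1+o(1)$, which proves the
claim.

By Lemma \ref{lem:avoid}, only an $o(1)$-fraction of all pairings on $n'$
vertices have no loops and no perfect set avoiding $n'-1$ and $n'$.  The
claim then shows that \whp\ $P'$ has a perfect set $I$ which contains none
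of the added vertices.

Finally, $I$ is a decycling set of $P$.  Pegging replaces edges by
edge-disjoint paths whose interior vertices are new.  So a cycle of
$P - I$ would become a closed walk in $P' - I$ with no repeated edge, and
this is impossible in a forest.  Hence \whp\
$\phi(P) \leq \frac{n'+1}{3}$.  Since $P$ is distributed as $G_{n,4}$, the
proof is complete.  \hfill $\Box$

\section{Concluding remarks}

Together with \cite{BWZ}, Theorem \ref{thm:main} shows that the trivial
bound \eqref{eq:trivial} gives the exact decycling number of $G_{n,d}$
for $d=3$ and $d=4$.  For $d \geq 5$, our argument does not determine the
answer.  The values predicted in \cite{GS} involve replica symmetry
breaking, so a direct second moment calculation is unlikely to reach them.

One can at least see that $\phi(G_{n,d})/n$ converges in probability for
every $d$.  Salez \cite{S} proved such convergence for each multigraph
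parameter that is additive over disjoint unions, changes by a bounded
amount when an edge is added, and has a conditionally negative
semidefinite matrix of such changes.  The order of a largest induced
forest has these properties.  Adding an edge $uv$ lowers it by 1 if $u$
and $v$ share a component in every largest induced forest, and otherwise
leaves it unchanged.  This condition defines an equivalence relation on a
subset of the vertices, so the matrix of changes is negative
semidefinite.

Two questions about degree 4 remain.  The proof for cubic graphs in
\cite{BWZ} is algorithmic, whereas ours gives no way to find an optimal
set.  Can a decycling set of size $(\frac{1}{3} + o(1))n$ in $G_{n,4}$ be
found in polynomial time?  It is also unclear how much randomness the
result needs.  Does every 4-regular graph of girth $g$ have a decycling
set of size $(\frac{1}{3} + \epsilon_g)n$, where
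$\epsilon_g \rightarrow 0$ as $g$ grows?

\end{document}
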